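\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\overline U}

\begin{document}

\title[Components of discriminant complements without ovals]{Complements of discriminants of arbitrary real plane singularities: the components without ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every isolated real function singularity in two variables, we classify the components of the discriminant complement whose zero-level sets have no ovals. The topological type is a complete invariant of these components, and all topological types occur. Their number is therefore the Catalan number $\frac1{r+1}\binom{2r}{r}$, where $r$ is the number of real branches. In each of the other components, some ovals can be contracted to an isolated real point.
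\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The real discriminant divides the base of a versal deformation of a singularity into finitely many local components. Listing them is the local form of the rigid isotopy problem of real algebraic geometry. Perturbations can usually be constructed explicitly and told apart by invariants. The hard part is to prove that two perturbations with equal invariants can be connected. This step has been carried out only for the first classes of Arnold's list, and it is the step left open in Vassiliev's work \cite{X10} on the classes $X_{10}$.

Here we carry it out for all singularities in two variables, whatever their multiplicity, modality and Puiseux expansions, and for all perturbations whose zero-level sets have no ovals. We also show that every other component is obtained from one of these by successive births of groups of ovals from isolated real points.

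\subsection{Main objects}
Let $f:(\C^2,\R^2,O)\to(\C,\R,0)$ be an analytic germ with an isolated critical point at the origin $O$, and let $f_\lambda$, $\lambda\in\R^d$, be a versal deformation of it. The {\em real discriminant} $\Sigma$ consists of those $\lambda$ for which the curve $\{f_\lambda=0\}$ has a real singular point near $O$. A {\em component} is a connected component of the complement of $\Sigma$ in a sufficiently small ball centered at $0\in\R^d$.

Let $r$ be the number of real branches of $C_0=\{f=0\}$. They meet a small circle around $O$ in $2r$ points, the {\em ends}. For $\lambda\notin\Sigma$, the real zero-level set of $f_\lambda$ inside this circle consists of $r$ disjoint arcs and some ovals. The arcs define a non-crossing matching of the ends; below, {\em matching} always means a non-crossing one. The matching and the number of ovals are constant on each component. An isolated point of the real part of a curve is called {\em solitary}; it need not be a node.

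\subsection{Previous results}
For simple singularities, the components were described by Looijenga \cite{Lo} in terms of Weyl groups, and Vassiliev \cite{simple} proved that the topological type separates them. For parabolic singularities they are listed in \cite{parab}. These results use quasihomogeneity, and \cite{simple}, \cite{parab} also use covering properties of the Lyashko--Looijenga map. For $X_{10}^3$ and $X_{10}^1$ neither tool is available, and the lists of 44 and 14 components in \cite{X10} are proved there only as lower bounds.

The general results known to us for plane singularities of arbitrary complexity are constructions: of smoothings \cite{Viro}, \cite{KRS}, and of real morsifications \cite{AC}, \cite{PC}.

\section{Main results}

\subsection{Components without ovals}

\begin{theorem}\label{main}
For any isolated real singularity in two variables, each matching of its $2r$ ends belongs to exactly one component without ovals. In particular, there are exactly $\frac1{r+1}\binom{2r}{r}$ such components.
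\end{theorem}

For $X_{10}^3$ we have $r=3$. The five components are those labeled in \cite{X10} by $(495364,0)$, $(123976,-1)$, $(495992,-2)$, $(276604,-1)$, and the mirror image of the last one. For $r=1$ the theorem says that all smoothings with connected real part are rigidly isotopic. This is a local counterpart of Viro's question on projective curves with connected real part.

\subsection{Components with ovals}

\begin{definition}\rm
A component $U$ is {\em minimal} if no curve $C$ in its closure has a solitary point near which curves of $U$, arbitrarily close to $C$, have ovals.
\end{definition}

\begin{theorem}\label{contr}
A component with ovals is never minimal.
\end{theorem}

Ovals contracted to a solitary point can be erased. Hence every component is reduced to the oval-free one with the same matching by finitely many such contractions, each of which decreases the number of ovals. Compare the problems on greedy simplification in \cite{problems}.

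\begin{remark}\rm
The topological type is no longer a complete invariant when there are two ovals: see the components $(81848,-4)$ and $(29040,-4)$ in \cite{X10}. We do not know whether it is complete for one oval.
\end{remark}

\subsection{Scheme of the proof}
We argue by induction on the Milnor number. The key fact (Lemma \ref{cond}) is that the closure of an oval-free component is tangent to the whole conductor ideal. It allows us to move a singular curve inside this closure along differentials on its normalization. In \S\ref{raise} we use these motions to restore, one at a time, almost all multiplicities of $C_0$ at its infinitely near points. The resulting curves are explicit, and \S\ref{end} connects them.

The plan of degenerating a curve inside its component is that of the Hilbert--Rohn--Gudkov method, see \cite{OS}. The independence of smoothings at different points goes back to Brusotti, and shifts across exceptional curves to \cite{AC}. Differentials of the third kind are used to move boundary points of Harnack curves in \cite{KO}. Attaching discs to a curve and splitting Laurent series along the seams is a device familiar from \cite{KS}. The operators $1+t\partial$ are Nuij's \cite{Nuij}.

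\section{Consequences of the induction hypothesis}

\subsection{Conventions}
Both theorems follow from this statement:
\begin{quote}
{\em Minimal components have no ovals, and each matching belongs to exactly one minimal component.}
\end{quote}
It is clear for nodes. If $r=0$, then $O$ is a solitary point of $C_0$, so the curves of a minimal component have no real points; functions without real zeros of a given sign form a convex set. From now on $r\ge1$, $\mu(f)\ge2$, the statement is assumed for all smaller Milnor numbers, and $U$ is a minimal component.

A {\em curve} is the zero set of a real holomorphic function uniformly close to $f$ in a fixed complex neighborhood of $O$. By versality it is equivalent to some $\{f_\lambda=0\}$, with $\lambda$ depending continuously on the function. So it makes sense to say that a curve lies in $U$ or in $\U$. Each construction below is applied to curves tending to $C_0$ and produces curves tending to $C_0$. The {\em picture} of a curve is its real part, up to isotopy fixing $O$. Real singular points other than $O$ are {\em outer}.

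A curve is {\em equisingular} if it has a singular point with Milnor number $\mu(f)$, and {\em proper} otherwise. Equisingular curves have no other singular points, form a smooth stratum of the versal base, and admit a simultaneous embedded resolution \cite[Ch.~II]{GLS}.

\subsection{States}
Let $C$ be proper. By openness of versality, the parameter space near $C$ maps submersively to the product of the versal bases of the real singular points of $C$. Thus the local components at $C$ are products of components for these points. A {\em state} of $C$ is a choice of a matching at each of its real singular points. By the induction hypothesis, a state determines one local component with oval-free factors, and hence one component for $f$.

If $C\in\U$, then $U$ contains a local component at $C$. Its factors are minimal because $U$ is. So {\em $U$ is determined by a state of $C$.} A state carried along a path of proper curves with constant picture determines the same component all along. If the path tends to a proper curve, the induced state of the limit also determines this component. We use these facts without further mention.

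\begin{lemma}\label{flex}
Let $C\in\U$ be proper, and fix a state determining $U$. A sufficiently close curve $C'$ lies in $\U$ if, near each real singular point $z$ of $C$, one of the following holds.
\begin{enumerate}
\item[(i)] $C'$ lies in the closure of the component for $z$ prescribed by the state. This is so if matchings at its singular points can be chosen to give the prescribed matching at $z$ and no ovals.
\item[(ii)] The point $z$ is not solitary, the real part of $C'$ is connected apart from solitary points, and all ends at $z$ are joined in it to one point $p$ by paths without common edges.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.} It suffices to reduce (ii) to (i). Orient the paths towards $p$. The remaining edges form a graph with even valencies; orient them along cycles. At each vertex other than $p$, choose a matching that joins entering edges to leaving ones. We get disjoint arcs from all ends to $p$, some loops at $p$ between these arcs, and some ovals. At $p$, close up the loops and join the arcs as the state prescribes. While an oval remains, connectedness gives a vertex at which it is adjacent to another connected component. Reconnecting the two arcs there removes one oval and keeps the matching. \hfill$\Box$

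\subsection{Stars}
A {\em star} is a proper curve whose real part, apart from solitary points, consists of $2r$ arcs from the ends to $O$ and of some {\em petals}, all disjoint outside $O$. A petal is a loop at $O$ that encloses no other loop. A star is {\em collapsible} if each petal can be shrunk to $O$ by a path with constant picture, whose limit is a star retaining all the other petals.

\begin{lemma}\label{star}
A minimal component whose closure contains a given collapsible star has no ovals and is determined by its matching. All matchings occur.
\end{lemma}

\noindent{\it Proof.} Order the half-branches at $O$ cyclically, starting with one of the $2r$ arcs. Call a petal {\em straightened} in a state if its first half-branch is matched to the preceding half-branch. Shrink the first petal, and then restore it with the straightened state that induces the same state of the limit. This does not change the component. Do the same with the other petals in order; the earlier ones remain straightened. States with all petals straightened give no ovals, and they correspond bijectively to matchings of the ends. \hfill$\Box$

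\subsection{The conductor}
The {\em conductor} of a reduced germ $\{h(x,y)=0\}$ is the ideal of functions $g$ such that $g\,dx/h_y$ is holomorphic on the normalization. It contains $h$, $h_x$ and $h_y$, and has codimension $\delta$.

\begin{lemma}\label{cond}
Let $\mu(h)<\mu(f)$, let $V$ be an oval-free component for $h$, and let $g$ be a real element of the conductor. Then $\overline V$ contains a path $h+tg+o(t)$, $t\ge0$.
\end{lemma}

\noindent{\it Proof.} We work in the miniversal base of the curve $\{h=0\}$ and use induction on $\mu(h)$. The tangent space of the equisingular stratum $S$ lies in the conductor \cite{DH}. The codimension of $S$ is $\sum\binom{m_Q+1}2-l-1$. Here $Q$ runs over the centers of the minimal embedded resolution, $m_Q$ are the multiplicities, and $l$ is the number of free centers, including the origin \cite[\S II.2]{GLS}. Since $\delta=\sum\binom{m_Q}2$, the codimension of $T_0S$ in the conductor is
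$$\sum_{Q\ \mathrm{free}}(m_Q-1)+\sum_{Q\ \mathrm{satellite}}m_Q-1 .$$
It is $0$ for $A_1$, is $1$ for $A_2$, $A_3$, $D_4$, and is at least $2$ otherwise.

For $A_1$ there is nothing to prove. For $A_2$, $A_3$, $D_4$, the conductor is the axis of the parameter of least weight. Every matching is realized with this parameter equal to zero: use $h\pm1$ and, for $h=\ell_1\ell_2\ell_3$, the union of one line with a disjoint hyperbola. So $V$, which is determined by its matching, has points with either sign of this parameter. Their quasihomogeneous orbits are the required paths.

In the remaining cases, let $K_\lambda$ be the space of vectors at $\lambda$ that lie in the conductors of all singular points of the corresponding curve. We claim that $K_\lambda$ is lower semicontinuous. By curve selection it is enough to check this along an analytic arc. Normalize the total surface over the arc. Its general fiber is normal, and its special fiber is a partial normalization of the special curve. The surface is Cohen--Macaulay, so its dualizing sheaf restricts to those of the fibers. Hence every holomorphic form on the normalization of the special curve extends to the nearby normalizations. This proves the claim.

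Choose a smooth function $\eta$ that vanishes on $S$, with $d\eta(g)=0$ and $d\eta|_{K_0}\ne0$. By Michael's selection theorem there is a continuous vector field $\xi(\lambda)\in K_\lambda$ with $\xi(0)=g$ and $d\eta(\xi)=0$. Off $S$, this field is tangent to $\overline V$, by the product structure and the lemma for simpler germs. Nagumo's theorem says that a continuous field tangent to a locally closed set has a local trajectory in this set starting at each of its points. (For both theorems see \cite{AuC}.) Trajectories starting in $V\cap\{\eta\ne0\}$ never meet $S$, so they can be continued in $\overline V$ for a fixed time. Let the starting point tend to $0$. A subsequence converges to a trajectory in $\overline V$ with initial velocity $g$. \hfill$\Box$

\section{Pieces and monoids}

\subsection{Pieces}\label{pieces}
Blow up $O$, and continue to blow up real singular points of the strict transform of $C_0$. We make one exception: a node lying on just one exceptional curve, with both branches transversal to it, is not blown up. Let $P_1=O,\dots,P_n$ be the centers and $X$ the final surface.

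On each intermediate surface, the strict transform of $C_0$ meets the exceptional divisor in finitely many points. Its parts in small bidiscs around them are its {\em pieces}; before the first blow-up, the only piece is $C_0$. A piece is {\em resolved} if its intersection number with the reduced exceptional divisor is $1$. A curve has {\em full multiplicities} at $P_1,\dots,P_j$ if its strict transforms have the same multiplicities there as those of $C_0$. Such a curve is the same as a conjugation-invariant collection of arbitrary small deformations of the pieces on the $j$th surface.

A real point of a piece on the exceptional divisor is a {\em pass}. All passes project to $O$. Therefore Lemma \ref{flex} applies at $O$ to any deformation of the parametrizations of the branches at the divisor in which {\em every real branch keeps a pass}.

If a plane germ has multiplicity $k$, then the $k$th power of the maximal ideal, divided by the $k$th power of an equation of the exceptional curve, maps onto the functions on the strict transform. So the deformations keeping the multiplicity are simultaneously versal for the germs of the strict transform, taken relative to the divisor, at any finite set of points.

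In particular, we can make a proper curve of $\U$ {\em general} on a given surface, keeping its multiplicities. To do so, make its branches transversal to the divisor at distinct smooth points, letting each real branch keep a pass, and smooth the outer singular points according to the state. All nearby curves with the same multiplicities then lie in $\U$.

\subsection{Monoids}\label{mon}
Let $P$ be one of the centers. Choose real coordinates $u,v$ at $P$ so that the $\nu\le2$ exceptional curves through $P$ are coordinate axes, and any other axis is transversal to all branches. Let $F_0$ be an equation of the piece of $C_0$ at $P$, and $m$ its multiplicity. Let $E$ be the exceptional curve of $P$, with coordinate $\theta=v/u$.

In the rest of this section, the branches at $P$ have distinct tangents, different from the axes, and each branch is smooth or a real ordinary cusp. A {\em monoid} is a curve obtained by replacing $F_0$ with $F_0+\e\alpha$, where $\alpha\ne0$ is a real form of degree $m-1$. Monoids are proper. When $\alpha$ runs along a path, $\e>0$ is chosen small after the path is fixed.

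Away from the tangents, the strict transform of a monoid is a graph over $E$. Near the tangent of a smooth branch or of a cusp, it has, up to unit factors and in suitable local coordinates, the respective equations
$$u\theta+\e\alpha(\theta)=0,\qquad u(u-\theta^2)+\e\alpha(\theta)=0 .$$
We call $\alpha$ {\em positive at the cusp} if $\alpha(0)>0$ in the second equation. Unless stated otherwise, $\alpha$ is positive at all cusps and has no roots at real tangents.

The real tangents cut the circle $\R E$ into {\em gaps}. The real part of the piece consists of one arc over each gap, joining two ends of the piece. If there are no real tangents, it is one closed curve. Its passes lie over the {\em stops}, which are the real roots of $\alpha$ and the directions of the $\nu$ exceptional axes. Consecutive stops in a gap bound a petal. The arc over a gap without stops avoids $O$ and is called a {\em cap}.

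The following moves keep a monoid in $\U$.
\begin{itemize}
\item[(M1)] Move real roots inside their gaps, merging them with other stops or splitting them into real roots. Bring a pair of conjugate roots into a gap. These are limits or applications of Lemma \ref{flex}(ii).
\item[(M2)] If a gap contains two roots, transfer one of them across the tangent of a smooth branch. Merge the two roots and move the double root to the tangent. The limit $u\theta+\e\theta^2$ has a node on $E$. Then pass to $u\theta+\e(\theta^2-c)$, $c>0$; both local arcs have a pass.
\item[(M3)] Move a simple root adjacent to a cusp into that cusp, and deform the cusp to a node with this root between its tangents. Up to the sign of $\theta$, the equation is
$$u(u-\theta^2+c)+\e(\theta_1-\theta)=0 .$$
First $c=0$ and $\theta_1$ decreases to $0$; then $\theta_1=0$ and $c$ increases to a small value independent of $\e$. The picture is constant, so the move is reversible.
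\end{itemize}
To check (M3), note that at a real singular point we would have $\theta<\theta_1$, and the logarithmic derivative of $(\theta^2-c)^2/(\theta_1-\theta)$ would vanish. Along our path this derivative is large in absolute value for all small $\theta<\theta_1$. The omitted unit factors add only bounded terms to logarithmic derivatives. For the same reason they do not affect the other local models in this paper.

Call a monoid {\em filled} if all roots of $\alpha$ are real and every gap contains one.

\begin{lemma}\label{filled}
Suppose that at $P$ there is exactly one cusp, or there is no cusp and some branch is non-real. Then {\rm(M1)} and {\rm(M2)} take any monoid to any filled one. If all other pieces are resolved, then some filled monoid is a collapsible star, unless $m=\nu=2$ and both branches are non-real.
\end{lemma}

\noindent{\it Proof.} Make all $m-1$ roots real. There are at most $m-1$ gaps, and surplus roots can travel between any two gaps without crossing the cusp. Thus we can reach any distribution with no empty gap. If there is a cusp, it fixes the sign of $\alpha$. Otherwise there are at most $m-2$ gaps, and carrying a surplus root once around $\R E$ changes the sign.

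Now choose distinct stops with no two axis directions consecutive among the stops of a gap (or of $\R E$, if there are no gaps). This is possible outside the excluded case. Each petal then has a root at one of its two stops, and is shrunk by moving this root to the other stop. \hfill$\Box$

\section{Raising the multiplicities}\label{raise}

\begin{proposition}\label{red}
{\rm(A)} If some piece of $C_0$ on $X$ is unresolved, then $\U$ contains proper curves with full multiplicities at $P_1,\dots,P_n$.

{\rm(B)} If all pieces on $X$ are resolved, then $\U$ contains monoids at $P_n$.

In both cases these curves can be taken arbitrarily close to $C_0$.
\end{proposition}

\subsection{The induction step}
Suppose that $\U$ contains proper curves, arbitrarily close to $C_0$, with full multiplicities at the centers preceding $P=P_j$. We use the notation $u,v,\nu,m,E,\theta$ of \S\ref{mon}, but assume nothing about the branches at $P$. Call a curve of $\U$ {\em admissible} if it has these full multiplicities and, when $j>1$, the point $O$ is not solitary on it. Since $U$ is minimal, limits of admissible curves are admissible.

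{\em There are proper admissible curves of multiplicity at least $2-\nu$ at $P$.} For $j=1$, the boundary of $U$ contains proper singular curves, since the equisingular stratum has codimension at least two and nodal curves lie near $C_0$. Translate a real singular point to $O$.

For $j>1$, make the curve general. If $O$ is solitary, translate a piece with a real branch until it first acquires a pass. This is enough for $\nu=2$. For $\nu=1$, consider the piece at $P$. If it has no real points, change its generic equation by a constant until a solitary node appears. If it has no pass, translate it until it first acquires one. Then slide it along the exceptional curve to bring a pass to $P$. Throughout, this piece has at worst a solitary node as a real singular point, while the piece of $C_0$ is singular and is not such a node. So all these curves are proper.

Let $k$ be the largest multiplicity at $P$ of proper admissible curves arbitrarily close to $C_0$. If $k=m$, we pass to the next center. {\em Assume that $k<m$.} We shall show that $j=n$, that all pieces on $X$ are resolved, and that $\U$ contains monoids at $P$. This proves the proposition, because in case (B) a curve with all multiplicities full is equisingular.

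Since $k\ge2-\nu$, admissible curves of multiplicity $k$ at $P$ are proper. By the choice of $k$,
\begin{equation}\label{H}
\mbox{\em nearby admissible curves of multiplicity $>k$ at $P$ are equisingular.}
\end{equation}

\subsection{The space of pieces}
Rescale $u$ so that $F_0$ is a Weierstrass polynomial in $v$ over $|u|\le1$, with distinct non-zero roots for $u\neq0$. Parametrize its branches $b$ by $u=\pm\tau^{p_b}$, $v=v_b(\tau)$, and put $q_b=\mathrm{ord}\,v_b$.

Consider real Weierstrass polynomials $F$ with bounded holomorphic coefficients on $|u|<1$, in a small closed ball around $F_0$ for the uniform norm. Fix deformations of all other pieces. Let $Z$ be the set of those $F$ that have multiplicity at least $k$ at $P$ and give admissible curves. By Montel's theorem, $Z$ is compact for locally uniform convergence. Let $a=a(F)$ be the homogeneous part of $F$ of degree $k$, and let $s=\|a\|$ be its Euclidean norm.

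Over the annulus $\frac12\le|u|<1$, the roots of $F$ are $v_b(\tau)\exp\varphi_b(\tau)$. Write $\varphi_b=\varphi_b^++\varphi_b^-$, where $\varphi_b^+$ contains the non-negative powers of $\tau$. Give $\varphi^+=(\varphi_b^+)_b$ the uniform norm. If $F\in Z$ and $s=0$, then the curve is equisingular by (\ref{H}). Its branches are then parametrized by the same $\tau$, so $\varphi^-=0$. By compactness, if the other pieces tend to those of $C_0$, then
\begin{equation}\label{small}
F\in Z,\quad s\to0,\quad \varphi^+\to0\quad\Longrightarrow\quad \|F-F_0\|\to0 .
\end{equation}
Indeed, every locally uniform limit is $F_0$, and $\varphi^-$ is controlled by the values on the inner circle.

\subsection{Variations}\label{vars}
Suppose that $a$ does not vanish on either axis. Normalize $\{F=0\}$ and attach the discs $|\tau|\ge1$, with centers $\infty_b$. We get a compact real Riemann surface $\widehat C$, possibly disconnected. Its {\em marked points} are the zeros of $uv$ over $|u|<1$. Each of them lies over $P$ with slope $\theta_i\ne0,\infty$, or over a point $(u_i,0)\neq P$, or over a point $(0,v_i)\neq P$. Let $e_i$ be the order there of a vanishing coordinate. Then
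\begin{equation}\label{a}
a=\pm\prod v_i^{e_i}\prod(v-\theta_iu)^{e_i}.
\end{equation}

A component $\Gamma$ of $\widehat C$ corresponds to a factor of $F$, which is close to the product of some branches $b$ of $F_0$. On $\Gamma$, the functions $u$ and $v$ have $\sum p_b$ and $\sum q_b$ zeros. The multiplicity of the factor at $P$ is at most $\sum\min(p_b,q_b)$.
\begin{itemize}
\item If it is smaller, we call $\Gamma$ {\em deficient}. Then $\Gamma$ has marked points on both axes outside $P$.
\item Otherwise the strict transform of the factor is close to that of its branches. These branches therefore have a common tangent, and all $\theta_i$ on $\Gamma$ are close to it. If this tangent is an axis, then $\Gamma$ has a marked point on that axis outside $P$.
\end{itemize}
Since $k<m$, a deficient component exists.

\begin{lemma}\label{var}
Let $F\in Z$ be interior to the ball, with $a$ not vanishing on the axes. Let $\omega$ be a real differential on $\widehat C$ whose only poles are simple ones at marked points, with residues $\rho_i$. Then $Z$ contains a path $F+tG+o(t)$, $t\ge0$, along which $\dot\varphi_b=\omega/d\log u$. In particular $\dot\varphi^+=0$. Symmetric functions of the marked points vary according to
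$$\dot\theta_i/\theta_i=\rho_i/e_i,\qquad \dot v_i/v_i=\rho_i/e_i,\qquad \dot u_i/u_i=-\rho_i/e_i .$$
If $\nu=0$, poles of order up to $e_i$ are allowed at the points $(u_i,0)$; only the last formula is then lost.
\end{lemma}

\noindent{\it Proof.} Put $G=-uvF_v\,\omega/du$ on the curve. Since $uv\,\omega$ is holomorphic, $G$ lies in the conductor at every point. So it extends to a polynomial in $v$ of degree less than $\deg F$, with bounded holomorphic coefficients. The form $uv\,\omega/u$ is also holomorphic over $P$, so $G$ has multiplicity at least $k$. The variation $G$ moves the curve with velocity $\dot v/v=\omega/d\log u$ at fixed $u$, or equivalently $\dot u/u=-\omega/d\log v$ at fixed $v$. This gives all the formulas.

At each point of the exceptional divisor, including $E$, one of these two velocities is holomorphic on every branch and tangent to the divisor. So there $G$ is the velocity of a deformation of the parametrizations in which every real branch keeps a pass. At each outer singular point, Lemma \ref{cond} gives a path with velocity $G$ in the closure of the component prescribed by the state. By simultaneous versality (\S\ref{pieces}), a correction of size $o(t)$ realizes all these local paths at once. Now apply Lemma \ref{flex}. \hfill$\Box$
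\medskip

Any conjugation-invariant system of residues with zero sum on each component is realized by some $\omega$. Take opposite residues on the two axes of a deficient component. By (\ref{a}), the resulting {\em scaling variation} has $\dot a=a$.

\subsection{An extremal principle}
We apply the following argument several times. Let $F_1\in Z$ be very close to $F_0$. Let $\Psi$ consist of $\varphi^+$ and some smooth functions of $a$. Let $\Phi$ be a differentiable function that is continuous for locally uniform convergence. Maximize
$$\Phi(F)-\Lambda\|\Psi(F)-\Psi(F_1)\|$$
on the compact set $\{F\in Z:\ s\le2s(F_1),\ \|\Psi(F)-\Psi(F_1)\|\le\gamma\}$, where $\gamma$ is small and $\Lambda$ is large. The maximum exists by upper semicontinuity.

In each application, $s>0$ on this set; at the maximum $F$, both inequalities are strict and $a$ does not vanish on the axes. By (\ref{small}), $F$ is close to $F_0$. We have $\Phi(F)\ge\Phi(F_1)$, and {\em every variation of Lemma \ref{var} at $F$ with $\dot\Psi=0$ has $\dot\Phi=0$.} We say that $F$ is obtained by {\em maximizing $\Phi$ while holding $\Psi$.}

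\subsection{Conclusion of the induction step}

\subsubsection{}\label{s1}
{\em All other pieces of $C_0$ are resolved. The branches at $P$ not tangent to an axis have distinct tangents and smooth strict transforms.}

Take a proper admissible curve that is general on the blow-up at $P$, with piece $F_1$. If another piece of $C_0$ is unresolved, then no curve with the chosen other pieces is equisingular.

If branches $b,b'$ have the same non-axis tangent, put $\ell=\varphi_b^+(0)-\varphi_{b'}^+(0)$. If a branch $b$ with a non-axis tangent has singular strict transform, let $\ell$ be the coefficient of $\tau$ in $\varphi_b^+$. In both cases $\ell$ vanishes at the points of $Z$ with $s=0$. It is analytic in $F$, and deforming the parametrizations of $F_0$ shows that it is not identically zero. So we may assume $\ell(F_1)\ne0$.

In all three cases, $s>0$ on the part of $Z$ where $\varphi^+$ is close to $\varphi^+(F_1)$. Maximize $-s$ while holding $\varphi^+$ and $a/s$. The scaling variation gives a contradiction.

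\subsubsection{}\label{s2}
{\em There are admissible curves tending to $C_0$, with $s>0$, for which the roots of $a$ stay at a fixed distance from the axes and from the tangents of $F_0$.}

For a branch $b$ of slope $\theta_b\ne0,\infty$, put $Q_b=\theta_b\exp\varphi_b^+(0)$. Start with a general $F_1$. Hold $\varphi^+$ and $s$, and maximize
$$\Phi=\frac{|a(1,0)|}{s}\cdot\frac{|a(0,1)|}{s}\cdot\prod_b\frac{|a(1,Q_b)|}{s}.$$
The scaling variation does not change $\Phi$, so at the maximum all variations have $\dot\Phi=0$. By (\ref{a}), $\dot\Phi/\Phi=\sum\rho_i\,c(\theta_i)$, summed over the points above $P$. The function $c$ is close to $\pm1$ near the axes. Near $Q_b$, it is $\theta/(\theta-Q_b)$ plus a function that is bounded together with its derivative. These bounds are uniform in $F$.

Suppose some $\theta_i$ is very close to an axis or to some $Q_b$. If its component has a marked point on an axis outside $P$, then a residue at $\theta_i$ can be compensated there, and we get $\dot\Phi\ne0$. Otherwise, by \S\ref{vars} and \S\ref{s1}, the component is not deficient and corresponds to the single branch $b$. The residue theorem for $\log\theta\cdot du/u$ gives $\sum e_i\log\theta_i=p_b\log Q_b$ on it. Since $\Phi>0$, its slopes $\theta_i$ are not all equal. As $c$ is injective near $Q_b$, suitable residues with zero sum at these points again give $\dot\Phi\ne0$. This proves the claim.

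For such curves every component of $\widehat C$ is deficient.

\subsubsection{}\label{s3}
{\em We have $k=m-1$, and no branch of $F_0$ is tangent to an axis.}

Start with a curve from \S\ref{s2}, and hold $\varphi^+$ and $a$.

Let $\nu=0$. Choose a real branch $b$, and maximize the coefficient of $\tau^{-1}$ in $\varphi_b$. Its variation is non-zero exactly when $\omega(\infty_b)\ne0$. Let $\Gamma$ be the component containing $\infty_b$. Recall that $|K_\Gamma+D|$ has no base points if $\deg D\ge2$. If the divisor $D$ of the points $(u_i,0)$ on $\Gamma$ has degree at least $2$, this gives a variation with $\dot a=0$ and $\omega(\infty_b)\ne0$. If there is another component, take $D$ on both axes and restore $\dot a=0$ by scaling that other component. Both are impossible. So $\widehat C=\Gamma$ and $m-k=1$.

Let $\nu\ge1$, and let an exceptional axis be, say, $v=0$. List its marked points $u_1,\dots,u_N$ with multiplicities, so that $N=\sum q_b-k$. We must show that $N=1$. Maximize
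$$\Phi=|u_1+\dots+u_N|\,/\,|u_1\cdots u_N|^{1/N}.$$
Residues on this axis with total sum zero can be compensated on the other axis, on each component. They give $\dot a=0$, and they keep the product of the $u_i$. They change the sum unless all $u_i$ are equal. So at the maximum all $u_i$ are equal and $\Phi=N$. Consequently $\Phi\le N$ for every starting curve of this kind.

Suppose $N\ge2$. Deform the parametrizations of the branches of the maximizing curve at the point $(u_1,0)$ so that all $u_i$ stay real but are no longer all equal. On a real branch, make the zeros of $v$ real. On a non-real branch, place them where $u$ is real. Shift different real branches, or conjugate pairs, independently along the axis.

This fails only for one conjugate pair of branches transversal to the axis. Deform such a pair to a solitary node on the axis, and then to a small oval crossing the axis. Since $O$ is not solitary, Lemma \ref{flex}(ii) allows all these deformations. They give $\Phi>N$ by the inequality of arithmetic and geometric means, a contradiction.

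\subsubsection{}\label{s4}
{\em All branches at $P$ are smooth.}

Take a general curve as in \S\ref{s2}, now with $k=m-1$. Its strict transform is a graph over $E$ away from the tangents, and a smoothed node near the tangent of a smooth branch. Near the tangent of a branch of multiplicity $p\ge2$, Weierstrass preparation and changes of coordinates give it the equation
$$u^2+A(\theta)u\pm s=0,\qquad A=\theta^p+c_2\theta^{p-2}+\dots+c_p .$$
Changing the part of $F$ of degree $m$, we can vary the polynomials $A$ for all branches independently, in a neighborhood of $\theta^p$ that does not depend on $s$.

Suppose we can move one $A$, without creating real singular points, to a polynomial whose limit as $s\to0$ is not $\theta^p$. The limit curve is then proper and admissible of multiplicity $m$, contrary to (\ref{H}). For a non-real branch, or for the minus sign, any motion will do. So the branch is real, and the real curve lies over the set $\{|A|\ge2\sqrt s\}$.

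This set has no bounded component $I$. Otherwise, contract the critical values of $A$ attained in $I$ linearly to the value of $A$ on $\partial I$, keeping the others fixed. The polynomial follows this motion, since the critical values of a Morse polynomial are local coordinates and the Lyashko--Looijenga map is proper \cite{Lo0}. The oval over $I$ shrinks to a solitary point, contrary to minimality. So $\{|A|<2\sqrt s\}$ is empty or an interval.
\begin{itemize}
\item If it is empty, add a positive constant to $A$.
\item If $p$ is odd, apply $\exp(t\,\partial_\theta^2)$. This operator does not increase the number of real roots, so each of $A\pm2\sqrt s$ keeps one simple real root.
\item If $p\ge4$ is even and the set is an interval, then $A-2\sqrt s=(\theta-\theta')(\theta-\theta'')R$ with $R>0$. Bring $\theta',\theta''$ very close together, and then add a positive constant to $R$. The inequality $A>-2\sqrt s$ persists.
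\end{itemize}
Only the case $A=\theta^2+c_2$ with $|c_2|<2\sqrt s$ remains. Thus every singular branch is a real ordinary cusp, and $a$ is positive at it. Keeping these inequalities, move the terms of degree at least $m$ to those of $F_0$. We obtain a monoid in $\U$.

If there is a cusp, there are at most $m-1$ gaps. Using (M1) and (M2), bring a root into a gap adjacent to a cusp. Apply (M3), and let $\e\to0$. The limit contradicts (\ref{H}).

So $P$ is an ordinary multiple point whose branches are transversal to the exceptional curves, all other pieces are resolved, and $\U$ contains monoids at $P=P_n$. Proposition \ref{red} is proved. \hfill$\Box$

\section{Proof of Theorems \ref{main} and \ref{contr}}\label{end}

In every case except \S\ref{b2}, we find a collapsible star that lies in $\U$ for every minimal $U$, up to a deformation with constant picture. Lemma \ref{star} then completes the induction. Resolved pieces can always be returned to their original positions.

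One construction is used repeatedly. Let $\nu\ge1$ at a center $P$, and let $\beta$ be a smooth branch there, transversal to the other branches and to the exceptional curves. Shift $\beta$ along an exceptional curve, together with its conjugate if it is non-real. If $\beta$ is real, orient it towards one of its passes and orient the other half-branches towards $P$. Smooth the outer nodes coherently with these orientations. All ends are now joined to $O$ by disjoint arcs. At most one petal appears, starting at the second pass of $\beta$, and it is shrunk by undoing the shift. We call this an {\em elementary shift}. Lemma \ref{flex}(ii) allows it.

\subsection{All pieces on $X$ are resolved}
We start with a monoid at the ordinary point $P=P_n$.

\subsubsection{Some branch at $P$ is non-real}
Apply Lemma \ref{filled}. In its excluded case the piece is a small ellipse through the intersection of two exceptional curves. Choose it tangent to one of them, and contract it to its second intersection point with the other. The limit is a star without petals.

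\subsubsection{All branches are real, and $\nu=0$}\label{b2}
Here $m\ge3$. By (M1) and (M2), we may assume that all gaps but one contain exactly one root. The picture consists of a cap $\kappa$ and of arcs from the other ends to $O$. Hence $U$ has no ovals, and it is determined by its matching $\sigma$ together with $\kappa$. Any pair of neighboring ends joined by $\sigma$ can serve as $\kappa$, so all matchings occur. It remains to compare two choices $\kappa,\kappa'$.

Suppose they lie over different gaps. Take $\alpha$ with no roots in these gaps, two roots in a third gap, and one in each of the rest. Each gap carries two opposite possible caps. The sign of $\alpha$ selects $\kappa$. The side on which the third gap lies then selects $\kappa'$. (If the two gaps are adjacent there is no choice, but then $\kappa'$ is forced anyway, since it shares no end with $\kappa$.) This monoid has a state giving $\sigma$ without ovals. By (M2), its surplus root can fill either empty gap. So $\kappa$ and $\kappa'$ determine the same component.

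Suppose they lie over the same gap. Take the $v$-axis in this gap and $F_0$ in Weierstrass form, and consider
\begin{equation}\label{nuij}
(1+t_1\partial_v)(1-t_2\partial_v)F_0,\qquad t_1,t_2\ge0 .
\end{equation}
Each operator with $t_i>0$ keeps all roots in $v$ real, lowers their multiplicities by one, and creates no new multiple roots. For $t_1,t_2>0$, the curve therefore has both caps and no petals. For $t_1=0$ or $t_2=0$ it is one of the two monoids. Again the components coincide.

\subsubsection{All branches are real, and $\nu\ge1$}
By the choice of centers, $m+\nu\ge4$. Arrange again that all gaps but one contain one root. If $L_1,\dots,L_m$ are equations of the branches, the monoid can be deformed to $F_0\,(1+\e\sum c_i/L_i)$ with all $c_i\ne0$. Its picture depends only on the signs of the $c_i$. Letting $c_2,\dots,c_m$ tend to zero, we find in $\U$ a curve of the family $\prod(L_i-t_i)=0$.

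The equisingular members of this family have codimension $m+\nu-2\ge2$. Along a generic path in the family, every branch keeps a pass, and the outer singular points are nodes and occasional triple points. All five matchings at a triple point are obtained without ovals by smoothing the vertices of either nearby triangle. By Lemma \ref{flex}, all proper members of the family lie in $\U$.

Take the member with one branch $\beta$ shifted. Translate the entire piece in the direction of $\beta$ until all nodes are on one side of the passes of $\beta$, and bring it back. Then do the same in the opposite direction. Every node crosses the exceptional divisor. When it leaves the divisor for the last time, Lemma \ref{flex}(ii) allows us to give it the matching coherent with the orientations towards the nearby passes. Thus $\U$ contains an elementary shift of $\beta$. It is a monoid with a stop in every gap.

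For $\nu=1$ this star has no petals. For $\nu=2$ it has one. If the axes lie in different gaps, the petal ends at a root and can be shrunk. If they lie in the same gap, the monoid deforms to (\ref{nuij}) with one $t_i$ equal to zero. Making both positive gives a star with two petals, which are shrunk by $t_1\to0$ and $t_2\to0$.

\subsection{Some piece on $X$ is unresolved}
We start with a proper curve having all multiplicities full. Count conjugate pieces as one. There are three kinds of unresolved pieces, and we fix a {\em standard deformation} of each.
\begin{itemize}
\item A non-real piece: any general deformation.
\item A real smooth piece with intersection number $i\ge2$ with the divisor: a deformation meeting the divisor in exactly two points, both real. It has one petal.
\item A real node $\theta^2=\pm u^2$ on the exceptional curve $u=0$: the deformation $\theta^2=\pm(u^2+c)$ with $c>0$. It has no petals.
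\end{itemize}
Any deformation of such a piece can be undone by a scaling, with the picture constant before the limit.

\subsubsection{Two or more unresolved pieces}\label{two}
Fix two of them. Our curve has a piece deformed non-equisingularly; undo the deformations of all the others. Apply the standard deformation to a fixed piece different from this one. Then undo the original deformation, and apply the standard deformation to the second fixed piece. The curve stays proper and in $\U$, and the result is a collapsible star.

\subsubsection{One unresolved piece, non-real or with $i\ge3$}
For a non-real piece, the proper deformations form the complement of a complex subvariety. It is connected and consists of stars without petals.

For a smooth piece, bring the non-real intersection points with the divisor to the real part, at new positions. Then move the $i$ real points, never letting all of them coincide. Since $i\ge3$, we can reach any such configuration. One with three distinct points is a collapsible star.

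\subsubsection{One unresolved piece, a node or with $i=2$}
Let $P$ be the center of the latest exceptional curve through this piece. Suppose that some later center is infinitely near to $P$. The last such center $P'$ is an ordinary point, and our piece does not lie on its exceptional curve. Contract that curve. The argument of \S\ref{two} applies, with an elementary shift at $P'$ as the second standard deformation.

Otherwise all other branches at $P$ are smooth. They are transversal to one another, to our piece, and to the exceptional curves. There are three cases.
\smallskip

{\em (a) The piece passes through an intersection of exceptional curves.} At $P$ it is a smooth branch simply tangent to an exceptional axis $v=0$, deformed to $v=u(u-c)$ with $c\ne0$. There is another branch $\beta$ at $P$. Shift it along this axis by $c'$, together with its conjugate if it is non-real. For $(c,c')\ne(0,0)$ the curve is proper, all real branches have passes, and the outer singular points are nodes. So all these curves lie in $\U$. Take $c>0$ and $c'=0$, and make an elementary shift of $\beta$ towards $u<0$. The result is a collapsible star.
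\smallskip

{\em (b) The piece is tangent to $E$.} At $P$ it is a cusp, and its deformation is $u=\theta^2-c$ with $c\ne0$. We first pass to $c>0$.

If $c<0$ and $O$ is not solitary, perturb the new germ at $O$ to a filled monoid at $P$, with the sign of $\alpha$ negative at the cusp. The local equation $u(u-\theta^2+c)=\e$ is non-singular for all $c$. Make $c$ positive and let $\e\to0$.

If $c<0$ and $O$ is solitary, then $P=O$, because the curves from \S\ref{raise} are admissible. So $f=hg$, where $h$ is the cusp and $g>0$ outside $O$. The oval-free smoothings $h'$ of $h$ form a connected set, and $U$ contains the curves $h'\cdot(g+\e)=0$. Their closure includes the curves with $c>0$.

Now let $c>0$. The new germ at $O$ has an ordinary point at $P$, with a narrow gap between the two tangents coming from the cusp. We perturb this germ to a monoid in $\U$ with exactly one root in the narrow gap. If a branch at $P$ is non-real, or if $\nu\ge1$, we can put a stop in every gap and use Lemma \ref{flex}(ii).

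Otherwise we need a cap over another gap, compatible with the matching at $O$. This matching joins at least two pairs of neighboring half-branches. It does not join the two half-branches of the petal. Indeed, in that case $\U$ would contain the monoid with local equation $u(u-\theta^2+c)+\e=0$, whose oval shrinks to a solitary point as $c$ decreases. So at most one of these pairs lies over the narrow gap, and we use another.

Finally, apply (M3) in reverse. We get a monoid of $C_0$, and Lemma \ref{filled} applies.
\smallskip

{\em (c) The piece is a node.} Its deformation is $\theta^2=p(u)$, where $p$ is quadratic with leading coefficient $\pm1$. The polynomials without real roots form a connected family of stars without petals, and it suffices to reach this family.

A double root of $p$ can be perturbed according to the state. If $p$ has two real roots, translate until the nearer one is $0$, so that $p=\pm u^2+c_1u$. The new germ at $O$ has a cusp at $P$. Perturb it to a filled monoid. The local equation becomes
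$$u\,(\theta^2-p(u))=\e,\qquad c_1\e>0 .$$
It has a real singular point only if $up(u)+\e$ has a multiple real root. Move $c_1$ to $0$, and then deform $p$ to $\pm(u^2+c)$ with $c>0$. Throughout, this cubic has exactly one real root, which is simple. Letting $\e\to0$, we reach the required family.
\medskip

All cases are exhausted, and Theorems \ref{main} and \ref{contr} are proved. \hfill$\Box$

\end{document}
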